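\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\As}{\mathcal{A}_{\bS}}
\newcommand{\Ls}{\mathcal{L}_{\bS}}
\newcommand{\Ms}{\mathcal{M}_{\bS}}
\newcommand{\Ns}{\mathcal{N}_{\bS}}
\newcommand{\parkS}{\mathrm{Park}_{\bS}}
\newcommand{\me}{(\mathbf{m},\eps)}

\title[Bijectivity of a generalized Pak-Stanley labeling: a short proof]{A short proof of the bijectivity of a generalized Pak-Stanley labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

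\begin{document}

\begin{abstract}
Bernardi and Goregaokar proved that the generalized Pak-Stanley labeling is bijective for the $\me$-arrangements, and for no other transitive deformation of the braid arrangement. We give a short proof of these results. Injectivity follows from one extremal argument about a pair of points, with no encoding and no count of the regions. The argument gives a necessary and sufficient condition for bijectivity that does not assume transitivity, and it confirms a conjecture of Mazin and Miller.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{deformation of the braid arrangement} is a finite set of hyperplanes of the form
$$H_{i,j,s}=\{x\in\R^n\mid x_i-x_j=s\},\qquad i\neq j.$$
Its \emph{regions} are the connected components of the complement of these hyperplanes. A classical way to describe the regions is to label each one by a vector of integers, and one then wants to know whether the label determines the region.

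The labeling of Pak and Stanley~\cite{St96,St98} matches the regions of the $m$-Shi arrangement with the $m$-parking functions; Hetyei~\cite{He} supplies the details of Stanley's injectivity argument. Building on work of Hopkins and Perkinson~\cite{HP}, Mazin~\cite{Ma} extended the labeling to all deformations and showed that its image is the set of parking functions of a directed multigraph. In the $m$-Shi case, bijectivity then follows by counting both sides. Duarte and Guedes de Oliveira treated the Ish and $m$-Catalan arrangements~\cite{DG1,DG2}. Mazin and Miller~\cite{MM} determined the central arrangements whose labeling is injective, and conjectured that injectivity is always a local property.

Recently, Bernardi and Goregaokar~\cite{BG} proved bijectivity, with an explicit inverse, for the family defined below. They also showed that no other transitive arrangement has a bijective labeling, and recorded the general case as an open question.

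\begin{notation}
Let $[n]=\{1,\ldots,n\}$. Given finite sets of integers $\bS=(S_{i,j})_{1\leq i<j\leq n}$, the \emph{$\bS$-braid arrangement} is $\As=\{H_{i,j,s}\mid i<j,\ s\in S_{i,j}\}$.

A triple $(i,j,s)$, with $i\neq j$ in $[n]$ and $s\in\ZZ$, is \emph{positive} if $s>0$, or if $s=0$ and $i>j$. The triples $(i,j,s)$ and $(j,i,-s)$ name the same hyperplane, and exactly one of them is positive. We write $T$ for the set of positive triples whose hyperplane is in $\As$, and $S^+_{i,j}=\{s\mid (i,j,s)\in T\}$.
\end{notation}

\begin{definition}[\cite{BG}]
Let $m_1,\ldots,m_n$ be non-negative integers. Let $\eps_{i,j}\in\{0,1\}$, for $i\neq j$, satisfy $\eps_{k,j}\leq\eps_{i,j}$ whenever $k<i$. The associated \emph{$\me$-arrangement} is given by
$$T=\{(i,j,s)\text{ positive}\mid s\leq m_j-\eps_{i,j}\}.$$
\end{definition}

This family contains the $m$-Shi and $m$-Catalan arrangements. The proofs in~\cite{BG} encode regions by words called sketches. They rely on Bernardi's results about locally maximal sketches~\cite{Be}, and on a comparison of three classes of sketches.

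In this paper, we reprove both theorems by working with points of $\R^n$. We show in Lemma~\ref{lem:key} that the labeling is injective exactly when
\begin{equation}\tag{C}\label{C}
(i,j,s)\in T,\quad (i,k,t)\in T,\quad j\neq k\qquad\Longrightarrow\qquad H_{k,j,s-t}\in\As.
\end{equation}
Injectivity for $\me$-arrangements then reduces to one inequality, and the converse reduces to comparing~\eqref{C} with the definition of transitivity. We quote a single result without proof, Theorem~\ref{thm:Be}. It is used only for item~(b) of Theorem~\ref{thm:trans}, which is itself a statement about sketches.

The closest earlier argument is that of Mazin and Miller~\cite{MM}. For central arrangements, \eqref{C} is their condition, and the step from~\eqref{eq:first} to~\eqref{eq:second} below appears in their proof. They conclude by taking an extremal vertex of an acyclic digraph, which is not possible in general, since the digraph of the Shi arrangement already has cycles. The new ingredient here is an extremal choice that works for every arrangement. Our proof of surjectivity is not new: it is the algorithm of~\cite{BG} run on the real line, where it becomes close to Mazin's argument~\cite{Ma}.

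Section~\ref{sec:bg} collects definitions. Section~\ref{sec:inv} constructs a point with a prescribed label. Section~\ref{sec:bij} proves the criterion~\eqref{C} and applies it to $\me$-arrangements. Section~\ref{sec:trans} treats transitive arrangements.

\section{Background and notation}\label{sec:bg}

Throughout, $\As$ is an $\bS$-braid arrangement and $R(\As)$ is its set of regions.

\subsection{Parking functions and labels}

\begin{definition}
We write $\parkS$ for the set of $p\in\ZZ_{\geq0}^n$ such that every non-empty $U\subseteq[n]$ contains an index $i$ with
\begin{equation}\label{eq:park}
p_i\leq\sum_{j\in[n]\setminus U}|S^+_{i,j}|.
\end{equation}
These are the $D_\bS$-parking functions of~\cite{BG}.
\end{definition}

\begin{definition}
For a point $x$ lying on no hyperplane of $\As$, let $\lambda(x)\in\ZZ_{\geq 0}^n$ have coordinates
\begin{equation}\label{eq:label}
\lambda_i(x)=|\{(j,s)\mid (i,j,s)\in T,\ x_i-x_j>s\}|.
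\end{equation}
This vector depends only on the region containing $x$. The resulting map $\lambda$ on $R(\As)$ is the \emph{generalized Pak-Stanley (GPS) labeling}.
\end{definition}

The hyperplanes counted in~\eqref{eq:label} separate $x$ from the alcove $x_1>\cdots>x_n>x_1-1$, so this is the usual definition. Every label belongs to $\parkS$. Indeed, given $U$, take $i\in U$ with $x_i$ minimal. Each pair counted in~\eqref{eq:label} has $x_j<x_i$, hence $j\notin U$, and~\eqref{eq:park} follows.

\subsection{Transitivity and sketches}

\begin{definition}[\cite{Be}]
A triple is \emph{missing} if it is positive and not in $T$. The arrangement $\As$ is \emph{transitive} if, for distinct $i,j,k$, whenever $(i,k,t)$ and $(k,j,u)$ are missing, the positive triple $(i,j,t+u)$ is missing too.
\end{definition}

We need sketches only in order to state the results of~\cite{BG} in their original form. Let $m$ be the largest $s$ occurring in a triple of $T$, or $0$ if $T$ is empty. Let $x$ be a point whose coordinates are distinct modulo $1$. Its \emph{sketch} $w$ is the word listing the letters $\al_j^s$, for $j\in[n]$ and $0\leq s\leq m$, by increasing value of $x_j+s$. For $(i,j,s)\in T$, we have $x_i-x_j>s$ exactly when $\al_j^s$ precedes $\al_i^0$. So $w$ determines the region containing $x$, which is denoted by $\beta_\bS(w)$.

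Let $\Ms$ be the set of sketches in which no two consecutive letters $\al_j^s\al_i^0$ have $(i,j,s)$ missing. The set $\Ls\supseteq\Ms$ of \emph{locally maximal} sketches is defined by requiring this, for each $j$, only of the consecutive pair $\al_j^s\al_i^0$ with the largest $s$, if there is one.

\begin{theorem}[{\cite[Section 8]{Be}, in the form stated in \cite[Section 2.2]{BG}}]\label{thm:Be}
If $\As$ is transitive, then $\beta_\bS$ restricts to a bijection from $\Ls$ to $R(\As)$.
\end{theorem}

\section{A right inverse to the labeling}\label{sec:inv}

In this section $\As$ is arbitrary. Given $p\in\parkS$, we choose the coordinates of a point $x$ in increasing order, as a cursor $\tau$ sweeps the real line from left to right.

Let $U$ be the set of indices whose coordinate has not been chosen yet. Each $j\notin U$ carries the \emph{marks} $x_j,x_j+1,\ldots,x_j+m$. Each $i\in U$ has a counter
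$$c_i=|\{(j,s)\mid j\notin U,\ (i,j,s)\in T,\ x_j+s<\tau\}|.$$
To \emph{pass} a mark $a$ is to move $\tau$ to a position beyond $a$, close enough that $(a,\tau]$ avoids $x_j+\ZZ$ for all $j\notin U$. Start with $U=[n]$ and $\tau=0$, and repeat the following step for as long as one of the cases applies.

\smallskip
\noindent\textbf{Case 1}: Some $k\in U$ has $c_k=p_k$. Take the largest such $k$, set $x_k=\tau$, remove $k$ from $U$, and pass the mark $x_k$.

\smallskip
\noindent\textbf{Case 2}: There is no such $k$, but there is a mark to the right of $\tau$. Pass the first such mark.

\begin{theorem}[\cite{Ma,BG}]\label{thm:onto}
The sweep produces a point $x$ with $\lambda(x)=p$. In particular, $\lambda:R(\As)\to\parkS$ is surjective.
\end{theorem}

\begin{proof}
The chosen coordinates are distinct modulo $1$. Hence each step passes exactly one mark, and the sweep terminates.

We claim that $c_i\leq p_i$ for all $i\in U$ at all times. A step raises $c_i$ by at most $1$, so it suffices to see that $c_i$ rises only when $c_i<p_i$. This is clear in Case~2. In Case~1, $c_i$ rises only if $(i,k,0)\in T$. This forces $i>k$, so $c_i<p_i$ by the choice of $k$.

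At the end all marks have been passed, and every $i\in U$ has $p_i>c_i=\sum_{j\notin U}|S^+_{i,j}|$. By~\eqref{eq:park}, the set $U$ is empty. Finally, $c_k=p_k$ when $x_k$ is chosen, and all marks created later exceed $x_k$. Thus $\lambda_k(x)=p_k$.
\end{proof}

We now check that this right inverse is the one in~\cite{BG}. There, a word $\Psi(p)$ is built from a vector $P$, initially $p$, and a queue, initially empty. If $P$ has a zero entry, let $k$ be the position of the last one; otherwise remove the first index $k$ from the queue, stopping if the queue is empty. With $s=-P_k$, write $\al_k^s$, decrease by $1$ both $P_k$ and each positive $P_i$ with $(i,k,s)\in T$, and put $k$ at the back of the queue if $s<m$. Then repeat.\footnote{In~\cite{BG} the test $s<m$ is omitted when $s=0$. This matters only for $m=0$, where the test is needed for the output to be a sketch.}

\begin{lemma}\label{lem:Psi}
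The word $\Psi(p)$ is the sketch of the point $x$ produced by the sweep. Hence $\beta_\bS\circ\Psi$ is a right inverse of $\lambda$.
\end{lemma}

\begin{proof}
By induction, the algorithm writes $\al_k^s$ when the sweep passes $x_k+s$, and the two states correspond as follows. For $i\in U$ we have $P_i=p_i-c_i$. For $j\notin U$, the number of passed marks of $j$ is $-P_j$. The queue lists the indices $j\notin U$ that have an unpassed mark, in the order of their next marks.

The first two statements are preserved by the update of $P$, because $c_i$ rises only when $c_i<p_i$. For the third, suppose the mark $a$ of $k$ has just been passed. The last passed mark of any other index is less than $a$, so its next mark is less than $a+1$. Thus $k$ belongs at the back of the queue, if it has a mark left.
\end{proof}

\section{Bijectivity for $\me$-arrangements}\label{sec:bij}

The goal of this section is the following result.

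\begin{theorem}[{\cite[Theorem 4.1]{BG}}]\label{thm:main}
For every $\me$-arrangement, $\lambda:R(\As)\to\parkS$ is a bijection, and its inverse is $\beta_\bS\circ\Psi$.
\end{theorem}

It rests on one lemma, which does not depend on Section~\ref{sec:inv}.

\begin{lemma}\label{lem:key}
The GPS labeling of an $\bS$-braid arrangement is injective if and only if~\eqref{C} holds.
\end{lemma}

\begin{proof}
Assume~\eqref{C}, and suppose that points $x$ and $y$ in different regions have the same label. Put $d=x-y$. Among the hyperplanes $H_{i,j,s}\in\As$ separating $x$ from $y$, choose one for which $|d_i-d_j|$ is largest, named so that $(i,j,s)\in T$. Exchanging $x$ and $y$ if necessary, we have
\begin{equation}\label{eq:first}
x_i-x_j>s>y_i-y_j.
\end{equation}
The pair $(j,s)$ is counted by $\lambda_i(x)$ and not by $\lambda_i(y)$. These two numbers are equal, so some $(i,k,t)\in T$ satisfies
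\begin{equation}\label{eq:second}
x_i-x_k<t<y_i-y_k.
\end{equation}
These inequalities give $d_j<d_i<d_k$, so $j\neq k$. Subtracting~\eqref{eq:second} from~\eqref{eq:first} gives
$$x_k-x_j>s-t>y_k-y_j.$$
Thus $H_{k,j,s-t}$ separates $x$ from $y$, and it belongs to $\As$ by~\eqref{C}. Since $|d_k-d_j|>|d_i-d_j|$, this contradicts our choice.

Conversely, suppose that~\eqref{C} fails for $(i,j,s)$ and $(i,k,t)$. Take a point $z$ with $z_i=0$, $z_j=-s$, $z_k=-t$ and generic remaining coordinates. As $H_{k,j,s-t}\notin\As$, the only hyperplanes of $\As$ through $z$ are $H_{i,j,s}$ and $H_{i,k,t}$. Consider the points $z\pm\delta(e_j-e_k)$, where $\delta>0$ is small and $e_1,\ldots,e_n$ is the standard basis. Of the inequalities $x_i-x_j>s$ and $x_i-x_k>t$, one point satisfies only the first and the other only the second. They lie on the same side of every other hyperplane of $\As$. So they are in different regions and have the same label.
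\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:Psi} and~\ref{lem:key}, it is enough to verify~\eqref{C}. Let $(i,j,s),(i,k,t)\in T$ with $j\neq k$. Exchanging these two triples if necessary, we may assume that $(k,j,s-t)$ is positive. Since $(i,k,t)$ is positive, either $t\geq1$, or $t=0$ and $k<i$. In both cases $\eps_{k,j}\leq\eps_{i,j}+t$, so
\begin{equation}\label{eq:check}
s-t\leq m_j-\eps_{i,j}-t\leq m_j-\eps_{k,j}.
\end{equation}
Hence $(k,j,s-t)\in T$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:onto} and Lemma~\ref{lem:key}, the labeling of any $\bS$-braid arrangement is bijective if and only if~\eqref{C} holds. This answers the open question recalled in the introduction.

The proof of Lemma~\ref{lem:key} never uses that the constants are integers. It therefore applies in the setting of~\cite{MM}, where $T$ is any finite set of triples $(i,j,s)$ with real $s>0$ and $\lambda$ is given by~\eqref{eq:label}. When~\eqref{C} fails, the two regions found above both have $z$ in their closure. So $\lambda$ is injective as soon as, for every point $z$, the regions whose closures contain $z$ have distinct labels. This is the local injectivity conjecture of Mazin and Miller.
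\end{remark}

\section{Bijectivity for transitive arrangements}\label{sec:trans}

We turn to the converse. In our notation, Properties X and Y of~\cite{BG} require that, for all distinct $i,j,k\in[n]$,
\begin{align}
&\text{if $(i,j,s)\in T$ and $k<i$, then $(k,j,s)$ is not missing;}\tag{X}\label{X}\\
&\text{if $(i,j,s)\in T$ and $u<s$, then $(k,j,u)$ is not missing.}\tag{Y}\label{Y}
\end{align}
Let $\Ns=\Psi(\parkS)$. We assume $n\geq3$ here, and treat $n\leq2$ in Remark~\ref{rk:small}.

\begin{theorem}[{\cite[Theorem 5.1]{BG}}]\label{thm:trans}
For a transitive arrangement $\As$ with $n\geq3$, the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda$ is bijective;
\item[(b)] $\Ns=\Ms=\Ls$;
\item[(c)] $\As$ satisfies~\eqref{X} and~\eqref{Y};
\item[(d)] $\As$ is an $\me$-arrangement.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\iff$(c). Consider the condition that, for all distinct $i,j,k\in[n]$,
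\begin{equation}\tag{Z}\label{Z}
\text{if $(i,j,s)\in T$ and $(i,k,t)$ is positive, then $(k,j,s-t)$ is not missing.}
\end{equation}
We split it into cases in two ways. First, the case $t=0$ is~\eqref{X} and the case $t>0$ is~\eqref{Y}, so~\eqref{Z} is~(c). Second, $(i,k,t)$ is either missing or in $T$. The case where it is missing is the contrapositive of transitivity. The case where it is in $T$ has a hypothesis that is symmetric in the two triples. It therefore says that neither $(k,j,s-t)$ nor $(j,k,t-s)$ is missing, which is~\eqref{C}. So for a transitive arrangement, (c) is equivalent to~\eqref{C}, and hence to~(a) by Theorem~\ref{thm:onto} and Lemma~\ref{lem:key}.

\smallskip
(d)$\implies$(c). Inequality~\eqref{eq:check} used only that $(i,j,s)\in T$ and that $(i,k,t)$ is positive, so it proves~\eqref{Z}.

\smallskip
(c)$\implies$(d). Fix $j$, and list the positive triples $(i,j,s)$ in the lexicographic order of $(s,i)$. Suppose $(k,j,u)$ comes immediately before $(i,j,s)$. Either $u=s$ and $k<i$, or else $u=s-1$ and $k,i$ are the largest and smallest elements of $[n]\setminus\{j\}$, which differ since $n\geq3$. By~\eqref{X} or~\eqref{Y}, if $(i,j,s)\in T$ then $(k,j,u)\in T$. So the members of $T$ in the list form an initial segment. Define $\ell$ and $m_j$ by letting $(\ell,j,m_j)$ be the first missing triple. Set $\eps_{i,j}=0$ for $i<\ell$ and $\eps_{i,j}=1$ for $i\geq\ell$. Then a positive triple $(i,j,s)$ is in $T$ exactly when $s\leq m_j-\eps_{i,j}$.

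\smallskip
(a)$\iff$(b). Here we argue as in~\cite{BG}. Let $\al_j^s\al_i^0$ be consecutive letters of $\Psi(p)$ with $(i,j,s)\notin T$. Passing $x_j+s$ did not change $c_i$, so $c_i=p_i$ held before that step. The step was therefore in Case~1, with $s=0$ and $j>i$, and $(i,j,s)$ is not positive. This shows $\Ns\subseteq\Ms\subseteq\Ls$. Now $|\Ns|=|\parkS|$ by Lemma~\ref{lem:Psi}, and $|\Ls|=|R(\As)|$ by Theorem~\ref{thm:Be}. Since $\lambda$ is surjective, both (a) and~(b) say that these two numbers agree.
\end{proof}

\begin{remark}\label{rk:small}
The hypothesis $n\geq3$ was used only for (c)$\implies$(d). It is needed when transitivity is defined with distinct indices, as in~\cite{Be}: the arrangement $\{H_{1,2,2}\}$ in $\R^2$ is transitive and satisfies (a), but not~(d).

The definition of transitivity in~\cite{BG} does not ask for distinct indices. Allowing repetitions, with $(i,i,t)$ counted as missing for $t\geq0$, gives a stronger hypothesis, and under it the theorem holds for every~$n$. Indeed, taking $k=i$ and $t=1$ shows that $(i,j,u+1)$ is missing whenever $(i,j,u)$ is. For $n\leq2$ this is the initial segment property used above, so (d) holds, and with it (a), (b) and~(c).
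\end{remark}

\begin{example}
Take all the hyperplanes $H_{i,j,0}$, together with $H_{i,n,s}$ for $1\leq s\leq n-i$. Up to the change of coordinates $x_i\mapsto-x_{n+1-i}$, this is the Ish arrangement. Condition~\eqref{C} holds, because $(i,n,s),(i,k,0)\in T$ imply $k<i$ and $s\leq n-i<n-k$. So its labeling is bijective, as was shown in~\cite{DG1} by counting. For $n\geq4$ it is not an $\me$-arrangement, since $|S^+_{1,n}|-|S^+_{n-1,n}|\geq2$. Thus transitivity cannot be dropped from Theorem~\ref{thm:trans}.
\end{example}

\end{document}
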